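\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}

\begin{document}

\title{$2$-Knots with free commutator subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hillman has asked whether every knot module which is free of rank $r$
as an abelian group is the module of a 2-knot whose group has
free commutator subgroup.
We show that this is so whenever the module can be generated by
fewer than $r$ elements.
The knot may be chosen to be fibred, and smooth in the standard $S^4$.
This answers the question completely in ranks 4, 5, 7 and 8,
and in every rank after adding one copy of the module of the trefoil.
The modules not covered are those on which $t$ acts as a scalar
modulo some prime. For these the question remains open.
\end{abstract}

\maketitle

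If $\pi$ is the group of a knot then $\pi'/\pi''$ is a finitely generated
module over $\Lambda=\mathbb{Z}[t,t^{-1}]$ on which $t-1$ acts invertibly.
Any such module is called a {\it knot module}.
Every knot module without $\mathbb{Z}$-torsion is realized by a 2-knot
\cite{Le}, and indeed by a ribbon 2-knot \cite{Hi18}.
If the knot is fibred then its module is finitely generated
as an abelian group,
but these realization theorems do not control the subgroup $\pi'$.
The first of the questions listed in \cite{Hi18} asks whether a knot module $A$
with underlying group $\mathbb{Z}^r$ is always realized by a 2-knot
with $\pi'$ free.

The closest earlier work that we know of is that of Aitchison and Silver
\cite{AS}, who construct fibred ribbon knots from free group
automorphisms of a special form.
The answer is yes when $A$ is cyclic,
for a companion matrix has an obvious lift to the free group,
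and connected sums then realize direct sums of cyclic modules.
Thus every admissible Alexander polynomial occurs.
Non-principal ideals in the rings $\Lambda/(\Delta)$,
with $\Delta$ irreducible, already lie outside this class.

We show that the answer is yes unless $A$ needs the greatest
possible number of generators.
If $A$ can be generated over $\Lambda$ by fewer than $r$ elements
then it is the module of a smooth fibred 2-knot in the standard $S^4$,
with closed fibre $\#^r(S^1\times{S^2})$,
and the group of this knot is a ribbon 2-knot group.
(See Theorem \ref{knot}.)
This applies to all knot modules of ranks 4, 5, 7 and 8,
to the modules of all the Cappell-Shaneson 2-knots,
and to $A\oplus\Lambda/(t^2-t+1)$ for every $A$.

The main step is to lift the action of $t$ on $\mathbb{Z}^r$ to an
automorphism $\phi$ of the free group such that the relations $x=\phi(x)$
kill the group.
We construct a basis and its image under $\phi$ together,
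one element at a time.
At each stage we hold in reserve a basis element which has already been killed.
With its help the next relation can be made to kill a free generator,
and that generator then becomes the reserve.

Our answer is not complete.
The modules which need $r$ generators are those on which $t$ acts as a scalar
modulo a prime, and for these the construction cannot start.
In the final section we show that such modules are subject to
strong congruences, and that at least one of them is realized nevertheless.

\section{knot modules}

Throughout, $A$ is a knot module with underlying group $\mathbb{Z}^r$,
where $r>0$, and $T$ is the matrix of $t$.
Thus $T$ and $T-I$ are both in $GL(r,\mathbb{Z})$.
If $c$ were a rational eigenvalue of $T$ then $c$ and $c-1$
would both be $\pm1$.
Hence there are no rational eigenvalues, and $r\geq2$.
An element of a free or free abelian group is {\it primitive\/} if it
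belongs to some basis.

We say that $A$ is {\it exceptional\/} if $T\equiv{cI}$ {\it mod\/} $(p)$
for some prime $p$ and some integer $c$.
When $r\geq3$ the implication $(1)\Rightarrow(2)$ below is a case of a
normal form for integer matrices due to Laffey and Reams \cite{LR}.
We give a direct proof.

\begin{lemma}\label{pair}
The following are equivalent:
\begin{enumerate}
\item $A$ is not exceptional;
\item there is a vector $v$ such that $v,Tv$ is part of a basis of
$\mathbb{Z}^r$;
\item $A$ can be generated over $\Lambda$ by fewer than $r$ elements.
\end{enumerate}
These conditions always hold if $r=2$.
\end{lemma}

\begin{proof}
Clearly (2) implies (3).
If $t$ acts on $A/pA\cong\mathbb{F}_p^r$ as a scalar then $A/pA$
needs $r$ generators, and so (3) implies (1).

If $r=2$ the characteristic polynomial $\Delta$ of $T$ is
$t^2-t+1$, $t^2-3t+1$ or $t^2\pm{t}-1$.
Then $\Lambda/(\Delta)$ is the ring of integers of
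$\mathbb{Q}(\sqrt{-3})$ or $\mathbb{Q}(\sqrt5)$, and is a principal ideal domain.
Hence $A\cong\Lambda/(\Delta)$, and (2) holds.

Suppose that $r\geq3$ and that (1) holds.
Choose $u\not=0$ in $\mathbb{Z}^r$.
Then $u\wedge{Tu}\not=0$.
Let $d$ be the highest common factor of its coordinates.
For each prime $p$ there is a vector in $\mathbb{F}_p^r$ which is
linearly independent of its image under $T$,
since $T$ is not scalar {\it mod\/} $(p)$.
By the Chinese Remainder Theorem there is a $w\in\mathbb{Z}^r$ such that
$w\wedge{Tw}\not\equiv0$ {\it mod\/} $(p)$ for all primes $p$ dividing $2d$.
After changing $w$ by an element of $2d\mathbb{Z}^r$, we may assume
that it is not in the rational plane spanned by $u$ and $Tu$.
Let
\[P(n)=(w+nu)\wedge{T(w+nu)}.\]
The coordinates of $P$ are integral polynomials in $n$ of degree at most 2,
and the coefficient of $n^2$ in $P$ is $u\wedge{Tu}$.

Suppose that these polynomials have a common root $\nu\in\mathbb{C}$.
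Then $w+\nu{u}$ is an eigenvector, so $\nu$ is a quadratic irrational,
and its conjugate is also a common root.
The plane spanned by $u$ and $w$ is then spanned by eigenvectors,
and so contains $Tu$.
This contradicts the choice of $w$.
Hence the ideal of $\mathbb{Z}[n]$ generated by the coordinates of $P$
contains an integer $D\not=0$.

For each prime $p$ there is an $n_p$ such that
$P(n_p)\not\equiv0$ {\it mod\/} $(p)$.
If $p$ divides $2d$ we may take $n_p=0$.
Otherwise $p\geq3$ and some coordinate of $P$ has degree 2 {\it mod\/} $(p)$,
and so has at most two roots.
Choose $n$ with $n\equiv{n_p}$ {\it mod\/} $(p)$ for all $p$ dividing $D$,
and let $v=w+nu$.
Then the coordinates of $v\wedge{Tv}$ have no common factor,
and so $v,Tv$ is part of a basis.
\end{proof}

We shall also use the following observation.

\begin{lemma}\label{coset}
Let $m\geq2$, and let $L$ be a subgroup and $c$ an element of $\mathbb{Z}^m$
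such that $L+\mathbb{Z}c=\mathbb{Z}^m$.
Then the coset $c+L$ contains a primitive vector.
\end{lemma}

\begin{proof}
Since $\mathbb{Z}^m/L$ is cyclic, the Smith normal form gives
a basis $e_1,\dots,e_m$ of $\mathbb{Z}^m$ with $e_2,\dots,e_m\in{L}$.
We may add a multiple of $e_2$ to $c$ so that its second coordinate becomes 1.
\end{proof}

\section{meridianal automorphisms of free groups}

Let $F$ be the free group of rank $r$, and identify $H_1(F)$ with
$\mathbb{Z}^r$.
The class of an element $g$ in the abelianization is written $[g]$.
Following \cite{Hi}, we call $\phi\in{Aut(F)}$ {\it meridianal\/}
if the elements $g^{-1}\phi(g)$ normally generate $F$.
If a knot with module $A$ has $\pi'$ free then $\pi'\cong{F}$,
and conjugation by a meridian is a meridianal automorphism which induces $T$.
Thus we have to find such a lift of $T$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Let $x_1,\dots,x_j$ be part of a basis of $F$, and let
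$[x_1],\dots,[x_j],v$ be part of a basis of $\mathbb{Z}^r$.
Then there is an $x\in{F}$ such that $[x]=v$ and $x_1,\dots,x_j,x$
is part of a basis of $F$.
\item Let $q:E\to{Q}$ be an epimorphism of groups, and let $e\in{H_1(E)}$
and $g\in{Q}$ satisfy $q_*(e)=[g]$.
Then there is a $w\in{E}$ such that $[w]=e$ and $q(w)=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\langle{x_1,\dots,x_j}\rangle*C$.
The component of $v$ in $H_1(C)$ is primitive.
Since $Aut(C)$ maps onto $Aut(H_1(C))$, this component is represented
by a primitive element of $C$.
We obtain $x$ on multiplying this element by a suitable word in
$x_1,\dots,x_j$.
The second assertion holds since $q(E')=Q'$.
\end{proof}

\begin{theorem}\label{main}
Suppose that $A$ is not exceptional.
Then $F$ has bases $x_1,\dots,x_r$ and $y_1,\dots,y_r$ with the
following properties, where $z_i=x_i^{-1}y_i$, $Q_0=F$ and
$Q_i=F/\langle\langle{z_1,\dots,z_i}\rangle\rangle$.
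For each $1\leq{i}\leq{r}$,
\begin{enumerate}
\item[(a)] $[y_i]=T[x_i]$; and
\item[(b)] $Q_{i-1}$ is free, and the image of $z_i$ in $Q_{i-1}$ is primitive.
\end{enumerate}
In particular, the automorphism $\phi$ given by $\phi(x_i)=y_i$
is meridianal and induces $T$.
\end{theorem}

\begin{proof}
By a {\it stage of length\/} $j$ we shall mean a part $x_1,\dots,x_j$ of a
basis of $F$, together with a basis
\[y_1,\dots,y_j,~b_1,\dots,b_m,~s\qquad(m=r-j-1)\]
of $F$, such that (a) and (b) hold for $i\leq{j}$ and
\begin{enumerate}
\item[(c)] the images of $y_1,b_1,\dots,b_m$ form a basis of $Q_j$,
and the image of $s$ in $Q_j$ is trivial.
\end{enumerate}
By Lemmas \ref{pair} and \ref{lift} there is a basis
$x_1,y_1,b_1,\dots,b_{r-2}$ of $F$ with $[y_1]=T[x_1]$.
On setting $s=x_1^{-1}y_1$ we obtain a stage of length 1.

Suppose that we have a stage of length $j\leq{r-2}$.
Let $q:F\to{Q_j}$ be the projection, and let $E$ be the free factor of $F$
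with basis $y_1,\dots,y_j,b_1,\dots,b_m$.
Then $q(E)=Q_j$, by (c).
Let
\[\theta=q_*(I-T^{-1}):\mathbb{Z}^r\to{H_1(Q_j)}.\]
This is an epimorphism, since $I-T^{-1}$ is invertible.

We first show that every vector $u$ in the coset $[s]+H_1(E)$ can serve as
the class of $y_{j+1}$.
The vectors $[y_1],\dots,[y_j],u$ form part of a basis of $\mathbb{Z}^r$.
On applying $T^{-1}$ and using Lemma \ref{lift}(1),
we find an $x_{j+1}$ such that $[x_{j+1}]=T^{-1}u$ and
$x_1,\dots,x_{j+1}$ is part of a basis of $F$.
On applying $I-T^{-1}$ instead, we see that
$[z_1],\dots,[z_j],(I-T^{-1})u$ is part of a basis of $\mathbb{Z}^r$.
Hence $\theta(u)$ is primitive in $H_1(Q_j)$.
Let $g$ be any primitive element of the free group $Q_j$ with $[g]=\theta(u)$.
Then
\[[q(x_{j+1})g]=q_*(u)=q_*(u-[s]).\]
By Lemma \ref{lift}(2) there is a $w\in{E}$ such that $[w]=u-[s]$ and
$q(w)=q(x_{j+1})g$.
Let
\[y_{j+1}=sw.\]
Then $y_1,\dots,y_{j+1},b_1,\dots,b_m$ is a basis of $F$,
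and $[y_{j+1}]=u=T[x_{j+1}]$.
Moreover $q(z_{j+1})=g$, since $q(s)=1$.
Thus (a) and (b) hold for $i=j+1$.

If $j<r-2$ we choose $u$ and $g$ more carefully, so as to recover (c).
Let $\beta$ be the composite of $\theta$ with the projection onto
\[H_1(Q_j)/\langle{q_*[y_1]}\rangle\cong\mathbb{Z}^m.\]
Then $\beta(H_1(E))$ and $\beta([s])$ together generate $\mathbb{Z}^m$,
and $m\geq2$.
By Lemma \ref{coset} we may choose $u\in[s]+H_1(E)$ so that
$\beta(u)$ is primitive.
After changing the basis of the free factor $\langle{b_1,\dots,b_m}\rangle$,
which affects neither (c) nor $E$, we may assume that
$\theta(u)=q_*[b_my_1^k]$ for some integer $k$.
Let $s'=b_my_1^k$.
Then $q(s')$ is primitive, by (c), and we take $g=q(s')$ in the
construction above.
Now
\[y_1,\dots,y_{j+1},~b_1,\dots,b_{m-1},~s'\]
is a basis of $F$.
In $Q_{j+1}=Q_j/\langle\langle{q(s')}\rangle\rangle$ the images of
$y_1,b_1,\dots,b_{m-1}$ form a basis and the image of $s'$ is trivial.
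Thus we have a stage of length $j+1$.

If $r\geq3$ we arrive in this way at a stage of length $r-2$,
and one more application of the construction (with $u=[s]$, say)
gives partial bases $x_1,\dots,x_{r-1}$ and $y_1,\dots,y_{r-1}$
which satisfy (a) and (b).
If $r=2$ these are given by the stage of length 1.
Choose $x_r$ to complete the first of them to a basis.
By Lemma \ref{lift}(1) we may complete the second by an element
$y_r$ with $[y_r]=T[x_r]$.
The classes $[z_i]=(T-I)[x_i]$ form a basis of $\mathbb{Z}^r$,
and $Q_{r-1}$ is infinite cyclic.
Hence the image of $z_r$ generates $Q_{r-1}$, and $Q_r=1$.
\end{proof}

An {\it Andrews-Curtis move\/} on a sequence of elements of a free group
replaces one term by its inverse, by a conjugate,
or by its product with another term.

\begin{cor}
The sequence $z_1,\dots,z_r$ may be reduced to $x_1,\dots,x_r$
by Andrews-Curtis moves.
\end{cor}

\begin{proof}
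Suppose that $z_1,\dots,z_j$ have been changed by such moves into
the first $j$ members of a basis $a_1,\dots,a_r$.
Then the free factor $\langle{a_{j+1},\dots,a_r}\rangle$ maps isomorphically
onto $Q_j$.
By (b), we may change the basis of this factor so that $a_{j+1}$ and $z_{j+1}$
have the same image in $Q_j$.
They then differ by a product of conjugates of
$a_1^{\pm1},\dots,a_j^{\pm1}$, which may be removed by further moves.
By induction we reach a basis of $F$,
and any two bases are related by Nielsen moves.
\end{proof}

\section{fibred 2-knots}

The passage from the automorphism to the knot is by the well-known
handlebody argument of Andrews and Curtis \cite{AC}.
(Compare \cite{AS}.)

\begin{theorem}\label{knot}
Let $A$ be a knot module which is free of rank $r$ as an abelian group,
and which can be generated over $\Lambda$ by fewer than $r$ elements.
Then there is a smooth fibred $2$-knot in the standard $S^4$,
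with closed fibre $\#^r(S^1\times{S^2})$,
whose group $\pi$ has $\pi'$ free of rank $r$ and $\pi'/\pi''\cong{A}$.
Moreover, $\pi$ is the group of a ribbon $2$-knot.
\end{theorem}

\begin{proof}
By Lemma \ref{pair} we may apply Theorem \ref{main}.
Let $x_i$, $y_i$, $z_i$ and $\phi$ be as given there.
Let $V=\natural^r(S^1\times{D^3})$, with basepoint $*\in\partial{V}$,
and identify $\pi_1(V)=\pi_1(\partial{V})$ with $F$ so that the 1-handles
represent $x_1,\dots,x_r$.
The Nielsen moves are realized by sliding, permuting and reversing the handles.
Hence $\phi$ is induced by an orientation preserving diffeomorphism $h$ of $V$
which is the identity near $*$, and in particular on a 3-disc
$B\subset\partial{V}$ centred at $*$.

The mapping torus $W$ of $h$ is obtained from $V\times[0,1]$ by
adding a $(k+1)$-handle for each $k$-handle of $V$.
Thus it has one 0-handle, $r+1$ 1-handles and $r$ 2-handles,
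corresponding to the presentation
\[\langle{t,x_1,\dots,x_r}\mid{R_1,\dots,R_r}\rangle,
\qquad{R_i=tx_i^{-1}t^{-1}y_i},\]
of $\pi=F\rtimes_\phi\mathbb{Z}$.
Let $Z$ be the result of attaching a further 2-handle $B\times{D^2}$
along $B\times{S^1}\subset\partial{W}$.
Its attaching circle represents $t$.
The sequence $t,R_1,\dots,R_r$ may be reduced by Andrews-Curtis moves
to $t,z_1,\dots,z_r$, and hence to $t,x_1,\dots,x_r$,
by the Corollary to Theorem \ref{main}.
The attaching circles lie in a 4-manifold, where homotopic systems of
circles are isotopic.
Therefore these moves are realized by handle slides and isotopies,
after which the 2-handles cancel the 1-handles.
Hence $Z$ is diffeomorphic to $D^5$.

Now $\partial{Z}\cong{S^4}$ is the union of $\partial{B}\times{D^2}$
and the mapping torus of the restriction of $h$ to
$\partial{V}\setminus{int\,B}$.
Thus $\partial{B}\times\{0\}$ is a smooth fibred 2-knot,
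with closed fibre $\partial{V}=\#^r(S^1\times{S^2})$ and group $\pi$.
We have $\pi'=F$, and $t$ acts on $\pi'/\pi''=\mathbb{Z}^r$ by $T$.

For the last assertion, apply to $R_1,\dots,R_r$ the moves which reduce
$z_1,\dots,z_r$ to $x_1,\dots,x_r$.
The $i$th new relator is congruent to $x_i$ modulo the normal closure of $t$,
and so expresses $x_i$ as a word in finitely many conjugates $g_ktg_k^{-1}$.
Adjoin generators $t_k$ and relations $t_k=g_ktg_k^{-1}$,
and use the $r$ relators to eliminate $x_1,\dots,x_r$.
The result is a Wirtinger presentation for $\pi$ of deficiency 1,
in which all the generators are conjugate.
A group with such a presentation is the group of a ribbon 2-knot \cite{Ya}.
\end{proof}

\begin{cor}
Let $A$ be any knot module which is free of rank $r$ as an abelian group,
and let $\Delta=\det(tI-T)$.
\begin{enumerate}
\item The module $A\oplus\Lambda/(t^2-t+1)$ is realized by a fibred $2$-knot
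with $\pi'$ free.
\item If there is no prime $p$ such that $p^{r(r-1)}$ divides the discriminant
of $\Delta$ then $A$ itself is realized by such a knot.
\end{enumerate}
\end{cor}

\begin{proof}
A generator of the second summand in (1) satisfies condition (2)
of Lemma \ref{pair}.
If $T=cI+pC$ with $C$ integral then the discriminant of $\Delta$ is
$p^{r(r-1)}$ times that of the characteristic polynomial of $C$.
Hence the module in (2) is not exceptional.
\end{proof}

\section{the exceptional modules}

The conditions $\det{T}=\pm1$ and $\det(T-I)=\pm1$ leave little room
for exceptional modules.

\begin{lemma}\label{cong}
If $A$ is exceptional then there are an odd prime $p$ and an integer $c$
such that
\[c^r\equiv\det{T}\quad\text{and}\quad(c-1)^r\equiv\det(T-I)\quad
mod~(p^2).\]
\end{lemma}

\begin{proof}
Let $T=aI+pC$, with $C$ integral.
Then $a$ and $a-1$ are units {\it mod\/} $(p)$, and so $p$ is odd.
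For each integer $\lambda$ we have
\[\det(T-\lambda{I})\equiv
(a-\lambda)^r+p\,\mathrm{tr}(C)(a-\lambda)^{r-1}\quad{mod}~(p^2).\]
If $p$ does not divide $r$ we may take $c=a+pk$,
where $rk\equiv\mathrm{tr}(C)$ {\it mod\/} $(p)$.
Suppose that $p$ divides $r$.
If $b^r\equiv\varepsilon=\pm1$ {\it mod\/} $(p)$ then
$b^{r/p}\equiv\varepsilon$ {\it mod\/} $(p)$,
and so $b^r\equiv\varepsilon$ {\it mod\/} $(p^2)$.
This applies with $b=a$ and $b=a-1$, and so we may take $c=a$.
\end{proof}

\begin{theorem}\label{ranks}
There are no exceptional modules of rank $4$, $5$, $7$ or $8$.
An exceptional module of rank $3$ has $\det{T}=\det(I-T)=-1$.
\end{theorem}

\begin{proof}
Let $A$ be exceptional, and let $p$ and $c$ be as in Lemma \ref{cong}.
Suppose first that $r=4,5,7$ or 8.
If $p$ divides $r$ then $p=r$, and $c$ and $c-1$ are each congruent to $\pm1$
{\it mod\/} $(p)$. This is impossible, since $p>3$.
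Thus $p$ does not divide $2r$.
By Hensel's Lemma there are $2r$th roots of unity $\xi$ and $\eta$ in
the $p$-adic integers such that $c\equiv\xi$ and $1-c\equiv\eta$
{\it mod\/} $(p^2)$.
The subfield $\mathbb{Q}(\xi,\eta)$ of $\mathbb{Q}_p$
is the $n$th cyclotomic field,
for some $n\in\{1,4,5,7,8,16\}$, and $p\equiv1$ {\it mod\/} $(n)$.

Let $\alpha=1-\xi-\eta$.
Then $\alpha\not=0$, since two roots of unity with sum 1 have order 6.
Since $\alpha\in{p^2\mathbb{Z}_p}$, the norm $N(\alpha)$ is a nonzero
multiple of $p^2$.
On the other hand, each conjugate of $\alpha$ has absolute value at most 3.
For $n=1,4,5,7,8$ this gives the upper bounds $3,9,81,729,81$ for $|N(\alpha)|$,
while $p^2$ is at least $9,25,121,841,289$, respectively.
Hence $n=16$ and $p^2\geq289$.

In each complex embedding we have
\[|\alpha|^2=3-2\,\mathrm{Re}(\xi)-2\,\mathrm{Re}(\eta)
+2\,\mathrm{Re}(\xi\eta^{-1}).\]
At least two of $\xi$, $\eta$ and $\xi\eta^{-1}$ have order 16,
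and every 16th root of unity other than $\pm1$ has trace 0.
Hence the mean of $|\alpha|^2$ over the eight embeddings is at most 3,
unless $\xi=-1$, $\eta=-1$ or $\xi=\eta$.
If the mean is at most 3 then $|N(\alpha)|\leq81$,
by the inequality between the arithmetic and geometric means.
In the other cases $\alpha=2-\omega$ or $1-2\omega$, where $\omega$ has order 16,
and $N(\alpha)=257$.
Either way $|N(\alpha)|<p^2$, which is a contradiction.

Now suppose that $r=3$ and $\det{T}=1$.
Then $c^2+c+1\equiv0$ {\it mod\/} $(p^2)$,
since $c^3\equiv1$ and $c-1$ is a unit.
Hence $(c-1)^2\equiv-3c$, and so $1\equiv(c-1)^6\equiv-27$.
This is impossible, since 28 is not divisible by the square of an odd prime.
Thus $\det{T}=-1$.
The matrix $I-T$ also defines an exceptional knot module,
and so $\det(I-T)=-1$.
\end{proof}

The modules of the Cappell-Shaneson 2-knots \cite{CS} have rank 3
and $\det{T}=1$.
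Thus Theorems \ref{knot} and \ref{ranks} have the following consequence.

\begin{cor}
Every knot module which is free of rank $4$, $5$, $7$ or $8$
as an abelian group,
and the module of every Cappell-Shaneson $2$-knot,
is realized by a smooth fibred $2$-knot in $S^4$ with $\pi'$ free.
\qed
\end{cor}

Exceptional modules do exist, and being exceptional is not in itself
an obstruction.
Let $F$ have basis $e,f,g$, and let
\[x_1=f^2ef,\qquad{x_2=g(ef)^{-1}},\qquad{x_3=f},\]
\[y_1=ef^2ef,\qquad{y_2=g^2ef},\qquad{y_3=(gy_1y_2)^{-1}}.\]
The first triple is clearly a basis.
So is the second, for the subgroup that it generates contains
$g$, $ef=g^{-2}y_2$ and $f=(ef)^{-1}y_1(ef)^{-1}$.
We have $[y_i]\equiv2[x_i]$ {\it mod\/} $(3)$ for each $i$,
and so the automorphism $x_i\mapsto{y_i}$ induces a matrix
$T\equiv2I$ {\it mod\/} $(3)$.
The relations $x_i=y_i$ give in turn $e=1$, $g=f^{-2}$ and $f=1$.
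Thus $T-I$ is invertible and condition (b) of Theorem \ref{main} holds,
and the construction of Theorem \ref{knot} realizes this exceptional module.

However the proof of Theorem \ref{main} does not extend to
exceptional modules.
If $T$ is scalar {\it mod\/} $(p)$ then $[z_1],\dots,[z_j]$ and
$[y_1],\dots,[y_j]$ span the same subspace of $\mathbb{F}_p^r$,
and so there can be no basis element $s$ as in (c).
We do not know whether every exceptional module is realized by a 2-knot
with $\pi'$ free, even when $r=3$.

\end{document}
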